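\documentclass[reqno,10pt,a4paper]{amsart}

\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\two}{\mathrm{I\!I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[A short proof of sharp monotonicity in positive scalar curvature]{A short proof of sharp monotonicity for closed three-manifolds with positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

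\begin{abstract}
We give a short proof of Manea's two sharp monotonicity formulae for Green's function of a closed three-manifold with positive scalar curvature, including their rigidity statements.
Both formulae follow by completing a square in a single divergence identity for the logarithm of Green's function.
\end{abstract}

\maketitle

\section{Introduction}

Manea \cite{Man} recently found two quantities which are monotonic along the level sets of a Green's function on a closed three-manifold with positive scalar curvature, and which are stationary only on the round sphere.
We show that both results follow from one short computation.
The derivative of each quantity is, up to explicit terms, the flux of a vector field, and the divergence of that field is a sum of squares and curvature terms.

Throughout, $(M,g)$ is a closed, connected Riemannian three-manifold with $\scal \geq 6k$, where $k>0$.
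Given $p \in M$, let $G>0$ solve
\[
\Big( -\Delta + \frac{3k}{4} \Big) G = 4\pi\delta_p,
\]
and put $s := G^{-1}$, with $s(p) := 0$.
Level sets carry the two-dimensional Hausdorff measure and sublevel sets the Riemannian volume.
Numbers larger than $\max s$ count as regular values of $s$.

\subsection{The first monotonicity formula}
The main theorem of \cite{Man} concerns the function
\[
F(r) := \frac{1}{r^3} \int_{s = r} \|\nabla s\|^2 + \frac{3k}{2r^2} \int_{s \leq r} \|\nabla s\| + \frac{3k^2}{32 r^2} \int_{s \leq r} \frac{r^2 - s^2}{\|\nabla s\|} - \frac{4 \pi}{r}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{Man}}] \label{th:first}
Suppose that the regular level sets of $G$ are connected, and let $r_0>0$ be any number with $F(r_0)<\infty$.
Then $F$ is locally absolutely continuous on $(0,r_0)$, and $F'(r) \geq 0$ at every regular value $r \in (0,r_0)$ of $s$, hence almost everywhere.

If the left derivative of $F$ at $r_0$ is zero, then $(M,g)$ is the round three-sphere of curvature $k$ and $r_0 \leq 2/\sqrt{k}$.
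\end{theorem}

The finiteness of $F$ is a standing assumption in \cite{Man} as well.
When it holds on the whole range of $s$, the choice $r_0 = \max s$ gives $F' \geq 0$ almost everywhere on that range.

\subsection{Proof and context discussion for Theorem \ref{th:first}}
We work with $u := \log s$, which solves the autonomous equation $\Delta u = v^2 - 3k/4$, where $v := \|\nabla u\|$.
Let $H$ and $K$ be the mean and Gauss curvatures of the level sets, and put $\theta := H-2v$.
The Bochner formula and the Gauss equation give, in a few lines,
\begin{equation} \label{eq:intro}
\frac{\div(s\nabla v)}{\|\nabla s\|} = \cD - K + \frac34\theta^2 + \frac{3k}{4}, \qquad \text{with } \cD \geq 0.
\end{equation}
On the round sphere, $\theta = -k/(2v)$.
Adding $3ks/4$ times the unit normal to $s\nabla v$ completes the square around this value, and the remainder is exactly what the two sublevel set integrals in $F$ contribute to $r^3F'(r)$.
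Monotonicity then follows from the Divergence Theorem and the Gauss--Bonnet Theorem.

For harmonic Green's functions in non-negative scalar curvature, which corresponds to $k=0$, the monotonicity of $F$ is due to Munteanu and Wang \cite{MW}; see also Colding and Minicozzi \cite{CM}.
The use of the Schoen--Yau rearrangement of the Gauss equation inside the Bochner formula follows Stern \cite{Ste}.
Our method is closest to that of Agostiniani, Mazzieri, and Oronzio \cite{AMO}.
For $k=0$, the field $s\nabla v$ and the identity \eqref{eq:intro} are theirs, and $r^3F'(r)$ is their monotonic quantity (cf.~\cite{BPP} for a unified view of such formulae).
We also borrow their cut-off at the critical points and their way of integrating the equality case near the pole.
The logarithmic substitution is classical, and is used for $p$-harmonic functions under a positive scalar curvature bound in \cite{ABM}.
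Our contribution is the observation that the field of \cite{AMO}, with one added term, yields each of Manea's formulae directly.

The only earlier proof of Theorem \ref{th:first} that we know is the original one.
There, the pointwise identity is built in five steps from the traceless Hessian of $s^2$.
It contains two extra terms, whose treatment requires the first variation of area, an absolute continuity result for the area of the level sets, and two integrations by parts.
These steps are absent here.
For rigidity, \cite{Man} identifies the constant term in the expansion of $G$ with an ADM mass and applies the Positive Mass Theorem.
We see directly that $G^4g$ is Euclidean outside a compact set.
Thus only the leading term of $G$ is needed, together with a special case of positive mass rigidity that is short enough to prove in full.

\subsection{The second monotonicity formula}
On the round sphere, one can also write $\theta = -2ks^2v/(4-ks^2)$.
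Completing the square in \eqref{eq:intro} around this expression instead gives the second theorem of \cite{Man}, which is proved there by a separate computation.
For $0<r<2/\sqrt{k}$, set
\begin{align*}
\widetilde F(r) := \frac{1}{r^3} \int_{s = r} \|\nabla s\|^2 &+ \int_{s \leq r} \frac{3k(2 + ks^2 - 6 r^{-2} s^2)}{s^2(4 - ks^2)^2} \|\nabla s\|^3 \\
&+ \int_{s \leq r} \left( \frac{3k}{4} - \frac{3k(r^2 - s^2)(4 + 5k s^2)}{8r^2(4 - ks^2)} \right) \frac{\|\nabla s\|}{s^2} - \frac{4 \pi}{r}.
\end{align*}

\begin{theorem}[cf.~{\cite[Theorem 1.2]{Man}}] \label{th:second}
Suppose that the regular level sets of $G$ are connected.
Then $\widetilde F$ is locally absolutely continuous on $(0,2/\sqrt k)$, and $\widetilde F' \geq 0$ at every regular value of $s$ in this interval.
If $\widetilde F'(r_0)=0$ for some $r_0 \in (0,2/\sqrt k)$, then $(M,g)$ is the round three-sphere of curvature $k$.
\end{theorem}

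The additional hypothesis $G \geq \sqrt{k}/2$ made in \cite{Man} is not needed.

\subsection{Organization of the paper}
Section \ref{sec:first} proves \eqref{eq:intro} and Theorem \ref{th:first}, and Section \ref{sec:second} proves Theorem \ref{th:second}.
Three standard facts are proved in the appendices: the behaviour of $G$ at its pole and a Divergence Theorem across the critical set in Appendix \ref{app:integration}, and the rigidity of manifolds with a Euclidean end in Appendix \ref{app:euclidean}.
No result of \cite{Man} is used.

\section{The proof of Theorem \ref{th:first}} \label{sec:first}

Put $c := 3k/4$, $u := \log s$, and $v := \|\nabla u\|$, so that, on $M\setminus\{p\}$,
\[
\|\nabla s\| = sv, \qquad \Delta u = v^2 - c.
\]
At a critical point, $\Delta u \neq 0$.
The critical set therefore lies locally in a smooth surface and has zero volume, and we take all integrals over $\{v>0\}$.
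In particular, by the coarea formula, $\int_{s\leq r} f$ is absolutely continuous in $r$ for integrable $f$, with derivative $\int_{s=r} f/\|\nabla s\|$.
If $f$ is continuous on $\{v>0\}$, this is the derivative at every regular value.

On $\{v>0\}$, let $\nu := \nabla u/v$ and $v_\nu := \langle \nabla v,\nu\rangle$.
Denote by $\two$, $\two^\circ$, $H = \div\nu$, $K$, and $\nabla^\Sigma$ the second fundamental form, its traceless part, the mean curvature, the Gauss curvature, and the tangential gradient of the level sets.
Define
\[
\theta := H - 2v, \qquad \cD := \frac12(\scal - 6k) + \frac12\|\two^\circ\|^2 + \|\nabla^\Sigma \log v\|^2 \geq 0.
\]
Since $\Delta u = \div(v\nu) = v_\nu + Hv$, the equation for $u$ reads
\begin{equation} \label{eq:vnu}
v_\nu = -v^2 - \theta v - c.
\end{equation}

\begin{proposition} \label{prop:identity}
On $\{v>0\}$, we have
\begin{equation} \label{eq:identity}
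\frac{\div(s\nabla v)}{\|\nabla s\|} = \cD - K + \frac34\theta^2 + c.
\end{equation}
\end{proposition}

\begin{proof}
The Bochner formula and the splitting of the Hessian into normal and tangential parts give
\[
v\Delta v + \|\nabla v\|^2 = \|\hess u\|^2 + v^2\ric(\nu,\nu) + 2v^2v_\nu, \qquad
\|\hess u\|^2 = \|\nabla v\|^2 + \|\nabla^\Sigma v\|^2 + v^2\|\two\|^2.
\]
Hence
\begin{equation} \label{eq:bochner}
\frac{\div(s\nabla v)}{\|\nabla s\|} = \frac{\Delta v}{v} + v_\nu = \|\nabla^\Sigma\log v\|^2 + \|\two\|^2 + \ric(\nu,\nu) + 3v_\nu.
\end{equation}
By the traced Gauss equation and by \eqref{eq:vnu}, respectively,
\[
\|\two\|^2 + \ric(\nu,\nu) = \frac12\scal - K + \frac12\|\two^\circ\|^2 + \frac34H^2, \qquad \frac34H^2 + 3v_\nu = \frac34\theta^2 - 3c.
\]
As $3k-3c=c$, this proves \eqref{eq:identity}.
\end{proof}

Next, we differentiate the term which $F$ and $\widetilde F$ share.

\begin{lemma} \label{lem:energy}
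The function $\cE(r) := r^{-3}\int_{s=r}\|\nabla s\|^2$ is locally absolutely continuous on $(0,\infty)$, and at regular values,
\[
r^3\cE'(r) = r\int_{s=r}(v_\nu - c).
\]
\end{lemma}

\begin{proof}
The number $\cE(r)$ is the flux through $\{s=r\}$ of $Z := s^{-1}v\nabla u$, and
\begin{equation} \label{eq:divZ}
\div Z = s^{-1}(vv_\nu + v\Delta u - v^3) = s^{-2}(v_\nu - c)\|\nabla s\|.
\end{equation}
Since $\|\nabla v\| \leq \|\hess u\|$ and $\langle Z,\nu\rangle \geq 0$, the Divergence Theorem (Lemma \ref{lem:divergence}, with $f$ constant) gives $\cE(r) - \cE(\alpha) = \int_{\alpha\leq s\leq r}\div Z$ for small $\alpha>0$ and all $r>\alpha$.
Now apply the coarea formula.
\end{proof}

The following lemma settles the equality case of both theorems.

\begin{lemma} \label{lem:rigidity}
If $\cD = 0$ and $\|\nabla s\|^2 = 1-ks^2/4$ on $U := \{0<s<\delta\}$ for some $\delta>0$, then $(M,g)$ is the round three-sphere of curvature $k$, and $\max s = 2/\sqrt k$.
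\end{lemma}

\begin{proof}
By Lemma \ref{lem:pole}, we may shrink $\delta$ so that the level sets in $U$ are regular two-spheres.
The metric $\hat g := s^{-4}g$ on $M\setminus\{p\}$ satisfies
\begin{equation} \label{eq:conformal}
\scal_{\hat g} = s^5(-8\Delta G + \scal \cdot G) = s^4(\scal - 6k) \geq 0, \qquad \Delta_{\hat g}s = s^6\div(s^{-2}\nabla s) = -cs^5.
\end{equation}
On $U$, we have $v^2 = s^{-2}-k/4$.
Thus $\nabla v = -s^{-2}\nu$, so $v$ has unit gradient for $\hat g$, and \eqref{eq:vnu} gives $\theta = -k/(2v)$.
The level sets are umbilic because $\cD=0$.
Their principal curvatures for $\hat g$, in the direction of increasing $v$, are therefore
\[
-s^2\Big(\frac H2 - 2v\Big) = s^2\Big(v + \frac{k}{4v}\Big) = \frac1v.
\]
It follows that $\hat g = dv^2 + v^2\gamma$ on $U$, for a fixed metric $\gamma$ on the two-sphere.
This cone has scalar curvature $2(K_\gamma-1)/v^2$, which vanishes because $\cD=0$.
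So $\gamma$ is the unit round metric, and $(U,\hat g)$ is the exterior of a Euclidean ball, with $v=|x|$.

By Lemma \ref{lem:euclidean}, $(M\setminus\{p\},\hat g)$ is isometric to $\R^3$.
After a rigid motion, $s = (|x|^2+k/4)^{-1/2}$ for large $|x|$.
Smooth solutions of $\Delta s=-cs^5$ on $\R^3$ are real-analytic by elliptic regularity, so \eqref{eq:conformal} shows that this formula holds for all $x$.
Thus $\max s = 2/\sqrt k$, and $g = (|x|^2+k/4)^{-2}|dx|^2$ is the metric of the sphere of curvature $k$ in stereographic coordinates.
The isometry extends over $p$ by passing to metric completions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:first}]
Define
\[
Y := s(\nabla v + c\nu), \qquad q := 3k - \frac{3k^2}{16v^2}.
\]
Since $\div(s\nu) = s(v+H) = (3+\theta/v)\|\nabla s\|$, Proposition \ref{prop:identity} gives
\begin{equation} \label{eq:divY}
\frac{\div Y}{\|\nabla s\|} = \cD - K + \frac34\Big(\theta + \frac{k}{2v}\Big)^2 + q.
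\end{equation}

As $F(r_0)<\infty$, the function $\|\nabla s\|^{-1}$ is integrable on $\{s\leq r\}$ for each $r<r_0$.
By Lemma \ref{lem:energy} and the coarea formula, $F$ is locally absolutely continuous on $(0,r_0)$, and at a regular value $r<r_0$,
\begin{equation} \label{eq:Fprime}
\begin{split}
r^3F'(r) &= r\int_{s=r}(v_\nu - c) + r\int_{s=r}\frac{3k}{2} - 3k\int_{s\leq r}\|\nabla s\| + \frac{3k^2}{16}\int_{s\leq r}\frac{s^2}{\|\nabla s\|} + 4\pi r \\
&= \int_{s=r}\langle Y,\nu\rangle - \int_{s\leq r} q\|\nabla s\| + 4\pi r.
\end{split}
\end{equation}

On $\{\alpha\leq s\leq r\}$, with $\alpha>0$ small, both $\|\nabla v\|$ and $v\|\two\|$ are bounded by $\|\hess u\| \leq C$.
So $\langle Y,\nabla v\rangle$ is bounded, and $|\div Y| \leq C/v$ by \eqref{eq:bochner}.
Hence the Divergence Theorem holds for $Y$ on this set (Lemma \ref{lem:divergence}, with $f=C/v$).
By Lemma \ref{lem:pole}, the flux of $Y$ through $\{s=\alpha\}$ is $O(\alpha)$.
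Letting $\alpha\downarrow0$ and using \eqref{eq:divY}, the coarea formula, Sard's theorem, and the Gauss--Bonnet Theorem, we turn \eqref{eq:Fprime} into
\begin{equation} \label{eq:main}
r^3F'(r) = \int_0^r X(t)\dd t, \qquad X(t) := 2\pi\big(2-\chi(\{s=t\})\big) + \int_{s=t}\bigg(\cD + \frac34\Big(\theta+\frac{k}{2v}\Big)^2\bigg).
\end{equation}
A connected or empty closed surface has $\chi\leq2$.
Thus $X\geq0$ at regular values, and $F'(r)\geq0$.

We turn to rigidity.
By monotone convergence in its third term, $F$ is left-continuous at $r_0$, so \eqref{eq:main} gives
\begin{equation} \label{eq:quotient}
\frac{F(r_0)-F(r)}{r_0-r} \geq \frac{1}{r_0^3}\int_0^r X(t)\dd t \qquad \text{for } 0<r<r_0.
\end{equation}
If the left derivative at $r_0$ is zero, then $X=0$ almost everywhere on $(0,r_0)$.
Since $X(t)=4\pi$ for $t>\max s$, this forces $r_0\leq\max s$.
Near $p$ there are no critical points, so $\cD=0$ and $\theta v=-k/2$ there, by continuity.
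Along the gradient lines of $s$, parametrized by $s$, equation \eqref{eq:vnu} gives
\begin{equation} \label{eq:ode}
\frac{\dd}{\dd s}\|\nabla s\|^2 = 2s(v^2+v_\nu) = -2s(\theta v + c),
\end{equation}
which here equals $-ks/2$.
As $\|\nabla s\|\to1$ at $p$, we get $\|\nabla s\|^2 = 1-ks^2/4$ near $p$.
Lemma \ref{lem:rigidity} finishes the proof.
\end{proof}

\section{The proof of Theorem \ref{th:second}} \label{sec:second}

We use the same argument, with a different term added to $s\nabla v$.

\begin{proof}[Proof of Theorem \ref{th:second}]
On $\{0<s<2/\sqrt k\}$, define
\[
a := \frac{ks^2}{4-ks^2}, \qquad \widetilde Y := s\nabla v - 3av\nabla s, \qquad \widetilde q := c(1+6a) - 9a(1+a)v^2.
\]
We have $av\nabla s = as^2Z$ and $s\dd a/\dd s = 2a(1+a)$, so \eqref{eq:divZ} and \eqref{eq:vnu} give
\begin{equation} \label{eq:correction}
\frac{\div(av\nabla s)}{\|\nabla s\|} = a\big(v_\nu - c + (4+2a)v^2\big) = a\big((3+2a)v^2 - \theta v - 2c\big).
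\end{equation}
Together with Proposition \ref{prop:identity}, this yields
\begin{equation} \label{eq:divYtilde}
\frac{\div\widetilde Y}{\|\nabla s\|} = \cD - K + \frac34(\theta+2av)^2 + \widetilde q.
\end{equation}

Since $1+6a = (4+5ks^2)/(4-ks^2)$ and $a(1+a) = 4ks^2/(4-ks^2)^2$, the definition of $\widetilde F$ reads
\[
\widetilde F(r) = \cE(r) + \int_{s\leq r}\bigg(\frac{c-3av^2}{s^2} + \frac12\Big(\frac1{r^2}-\frac1{s^2}\Big)\widetilde q\bigg)\|\nabla s\| - \frac{4\pi}{r}.
\]
The integral is finite, because $av^2$ and $\widetilde q$ are bounded near $p$ and $s^{-2}\|\nabla s\|$ is integrable, by Lemma \ref{lem:pole}.
Thus $\widetilde F$ is locally absolutely continuous, and at a regular value $r$,
\[
r^3\widetilde F'(r) = r\int_{s=r}(v_\nu - 3av^2) - \int_{s\leq r}\widetilde q\,\|\nabla s\| + 4\pi r
= \int_{s=r}\langle\widetilde Y,\nu\rangle - \int_{s\leq r}\widetilde q\,\|\nabla s\| + 4\pi r.
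\]
On $\{\alpha\leq s\leq r\}$, equations \eqref{eq:bochner} and \eqref{eq:correction} show that $\div\widetilde Y\geq-C$, and $\langle\widetilde Y,\nabla v\rangle \geq -3asv^2v_\nu \geq -Cv$.
So the inequality in Lemma \ref{lem:divergence} applies with $f$ constant.
The flux through $\{s=\alpha\}$ is again $O(\alpha)$, and \eqref{eq:divYtilde} gives, as in \eqref{eq:main},
\[
r^3\widetilde F'(r) \geq \int_0^r\bigg[2\pi\big(2-\chi(\{s=t\})\big) + \int_{s=t}\Big(\cD + \frac34(\theta+2av)^2\Big)\bigg]\dd t \geq 0.
\]

If $\widetilde F'(r_0)=0$, then the estimate \eqref{eq:quotient}, with $\widetilde F$ in place of $F$ and the above bracket in place of $X$, shows that $\cD=0$ and $\theta=-2av$ near $p$.
By \eqref{eq:ode}, along each gradient line, $y := \|\nabla s\|^2$ solves
\[
\frac{\dd y}{\dd s} = \frac{4ks}{4-ks^2}\,y - \frac{3ks}{2}, \qquad y(0)=1.
\]
The unique solution of this linear problem is $y = 1-ks^2/4$, so Lemma \ref{lem:rigidity} applies.
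\end{proof}

\appendix

\section{The pole of Green's function and integration across its critical set} \label{app:integration}

We keep the notation of Section \ref{sec:first}.

\begin{lemma} \label{lem:pole}
As $s\to0$, we have $\|\nabla s\|\to1$ and $\|\nabla v\| = O(s^{-2})$.
For small $r>0$, the level set $\{s=r\}$ is a regular two-sphere of area $O(r^2)$.
\end{lemma}

\begin{proof}
We use only the classical fact that $\dist(p,\cdot)\,G\to1$ at $p$.
In normal coordinates, it says that $G_\lambda(x) := \lambda G(\lambda x)$ converges to $|x|^{-1}$ locally uniformly on $\R^3\setminus\{0\}$ as $\lambda\downarrow0$.
We have $\Delta_{g_\lambda}G_\lambda = c\lambda^2G_\lambda$ for rescaled metrics $g_\lambda$ which converge smoothly to the Euclidean one.
By interior elliptic estimates, $\lambda^{-1}s(\lambda x)\to|x|$ smoothly on compact annuli, and all the claims follow by scaling back.
\end{proof}

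The next lemma uses the cut-off from \cite[Section 1]{AMO}.

\begin{lemma} \label{lem:divergence}
Let $V$ be a smooth vector field on $\{v>0\}$, and let $\Omega := \{\alpha\leq s\leq r\}$, where $0<\alpha<r$ and $\alpha$ is a regular value.
Assume that $r$ is a regular value or that $\langle V,\nu\rangle$ does not change sign.
If there is a non-negative $f\in L^1(\Omega)$ with
\[
\div V \geq -f \quad\text{and}\quad \langle V,\nabla v\rangle \geq -fv \qquad \text{on } \Omega\cap\{v>0\},
\]
then
\[
\int_{s=r}\langle V,\nu\rangle - \int_{s=\alpha}\langle V,\nu\rangle \geq \int_\Omega\div V.
\]
Equality holds if $|\div V|\leq f$ and $|\langle V,\nabla v\rangle|\leq fv$.
\end{lemma}

\begin{proof}
Fix a smooth, non-decreasing function $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$, and put $\eta_\varepsilon := \eta(v/\varepsilon)$.
The field $\eta_\varepsilon V$ is smooth on $\Omega$, and $\partial\Omega$ is smooth near its support.
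The usual Divergence Theorem gives
\[
\int_{s=r}\eta_\varepsilon\langle V,\nu\rangle - \int_{s=\alpha}\eta_\varepsilon\langle V,\nu\rangle
= \int_\Omega\div(\eta_\varepsilon V)
\geq \int_\Omega\eta_\varepsilon\div V - 2\sup\eta'\int_{\Omega\cap\{0<v\leq2\varepsilon\}}f.
\]
As $\varepsilon\downarrow0$, the last integral tends to zero.
Since $\eta_\varepsilon\uparrow1$ on $\{v>0\}$ and $\div V\geq-f$, the other terms converge by monotone and dominated convergence.
For the equality statement, apply the inequality to $V$ and to $-V$.
\end{proof}

\section{Three-manifolds which are Euclidean outside a compact set} \label{app:euclidean}

The following lemma is a well-known special case of the rigidity in the Positive Mass Theorem \cite{SY,Wit}.
We include Witten's argument \cite{Wit} (cf.~also \cite{PT}), which has no boundary terms in this case.
It uses three textbook facts: orientable three-manifolds are spin, the Dirac operator satisfies the Lichnerowicz formula $D^2 = \nabla^*\nabla + \scal/4$, and a connected manifold with a non-zero parallel spinor is Ricci-flat (see \cite{Fri} for the last two).

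\begin{lemma} \label{lem:euclidean}
Let $N$ be a complete, connected Riemannian three-manifold with $\scal\geq0$.
If the complement of a compact subset of $N$ is isometric to the exterior of a Euclidean ball, then $N$ is isometric to $\R^3$.
\end{lemma}

\begin{proof}
The asymptotic volume ratio of $N$ is one, so, by the equality case of the Bishop--Gromov theorem, it suffices to show that $\ric=0$.
For this, we may pass to a double cover if necessary and assume that $N$ is spin, with one or two Euclidean ends.
Choose a smooth spinor $\psi_0$ which is parallel and of unit length outside a compact set.
Integrating the Lichnerowicz formula gives
\begin{equation} \label{eq:lichnerowicz}
\|\nabla\psi\|_{L^2} \leq \|D\psi\|_{L^2}
\end{equation}
for every smooth spinor $\psi$ which is parallel outside a compact set.

The space $D(C_c^\infty)$ is dense in $L^2$.
Indeed, if $\varphi\in L^2$ is orthogonal to it, then $\varphi$ is smooth and $D\varphi=0$.
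Applying \eqref{eq:lichnerowicz} to $\zeta_j\varphi$, for compactly supported cut-offs $\zeta_j\to1$ with $\sup\|\nabla\zeta_j\|\to0$, shows that $\varphi$ is parallel.
As $N$ has infinite volume, $\varphi=0$.

Hence there are $\xi_j\in C_c^\infty$ for which $\psi_j := \psi_0+\xi_j$ satisfies $D\psi_j\to0$ in $L^2$, and then $\nabla\psi_j\to0$ in $L^2$ by \eqref{eq:lichnerowicz}.
On each end, for a fixed large $\rho$, Hardy's inequality (which needs no condition on the inner boundary) gives
\[
\int_{|x|>\rho}\frac{\|\xi_j\|^2}{|x|^2} \leq 4\int_{|x|>\rho}\|\nabla\xi_j\|^2 = 4\int_{|x|>\rho}\|\nabla\psi_j\|^2 \to 0.
\]
By the Poincar\'e inequality for the functions $\|\psi_j\|$ on connected compact domains, the sequence $(\psi_j)$ is then bounded in $H^1_{\mathrm{loc}}(N)$.
A weak subsequential limit is a parallel spinor which equals $\psi_0$ on $\{|x|>\rho\}$.
It is non-zero, so $\ric=0$.
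\end{proof}

\end{document}
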